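# Sharp regularity for Berezin–Toeplitz quantization at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Hagger and Vasilevski proved that $\|T_fT_g-T_{fg}\|\to0$ in the semiclassical limit on a bounded symmetric domain, for uniformly continuous symbols. We replace this sufficient condition by a two-sided estimate and an exact characterization. We then do the same at every order of the Berezin–Toeplitz expansion. Among symbols whose $\bar\partial$-derivatives of orders $1,\dots,N$ are bounded, the expansion holds with error $o(\hbar^N)$ exactly when the $N$-th derivatives have vanishing mean oscillation. The results hold on all prequantized Kähler manifolds of bounded geometry.

## 1. Introduction

### 1.1. Previous results

Let $T_f$ be the Toeplitz operator on the weighted Bergman space $\mathcal A^2_\lambda(\Omega)$ of a bounded symmetric domain, or on the holomorphic $L^2$ sections of the $\lambda$-th power of a positive line bundle. Put $\hbar=1/\lambda$. With $C_j$ the coefficients of the Berezin–Toeplitz star product, set
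$$\mathcal R_N(f,g)=T_fT_g-T_{fg}-\sum_{j=1}^N\hbar^jT_{C_j(f,g)} .$$
The two basic quantization relations are
$$(*)\quad\|\mathcal R_0(f,g)\|\to0,\qquad\qquad(**)\quad\|[T_f,T_g]-i\hbar T_{\{f,g\}}\|=O(\hbar^2).$$

**Order zero.** The main theorem of Bauer, Hagger and Vasilevski [BHV] gives $(*)$ on $\Omega$ when one symbol is uniformly continuous in the Bergman metric and the other is bounded or uniformly continuous. On the unit ball they also allow bounded VMO symbols.

On $\mathbb C^n$, Bauer, Coburn and Hagger [BCH] showed that a bounded symbol satisfies $(*)$ in both orders against all bounded symbols exactly when it is in VMO. Hu and Virtanen [HV1, HV2] treated the one-sided problem on weighted Fock spaces, using the local distance to holomorphic functions. Qin [Q] solved the Schatten class version on Fock spaces and gave a Hölder sufficient condition on compact Kähler manifolds.

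**Higher order.** For smooth symbols with all derivatives bounded, the full expansion is known on compact manifolds (see [MM]), on bounded symmetric domains [En], and in bounded geometry [Ko]. For finite regularity the following is known.

- On compact manifolds, Barron, Ma, Marinescu and Pinsonnault [BMMP] proved $(**)$ for $C^4$ symbols. Charles and Polterovich [CP] lowered this to $C^3$. Both papers also treat non-Kähler manifolds, which we do not.
- On $\mathbb C^n$, [CP, §1.4] gives $\|\mathcal R_N(f,g)\|=O(\hbar^{N+1})$ for $f\in C_b^{2N+2}$ and $g\in C_b^{N+1}$. Hagger [Ha] treats symbols with finitely many bounded uniformly continuous derivatives.
- On the ball, Tang, Wang and Zheng [TWZ] have remainder estimates for symbols that are $C^{N+1}$ up to the boundary.
- The preprint [GMA] obtains the first product correction from bounds on first derivatives and quadratic Taylor remainders.

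These higher order results give sufficient conditions.

### 1.2. Setting

Let $X$ be a connected complex manifold of dimension $n$, and let $L$ be a Hermitian holomorphic line bundle on $X$. We assume bounded geometry in the following sense.

**(BG)** Each $x\in X$ is the centre of a holomorphic chart $z:U_x\to\mathbb B^n$ onto the unit ball, with a holomorphic frame $e_x$ of $L$, $|e_x|^2=e^{-\varphi_x}$. Uniformly in $x$, we have $(\partial_j\partial_{\bar l}\varphi_x)\ge cI$, and each derivative of $\varphi_x$ is bounded on $\mathbb B^n$.

Give $X$ the Kähler metric $\omega=i\partial\bar\partial\varphi_x$ and its volume form. The curvature tensor is bounded together with all its covariant derivatives. After multiplying $e_x$ by the exponential of a holomorphic quadratic polynomial and shrinking the charts by a fixed factor, we may assume
$$c|z|^2\le\varphi_x(z)\le C|z|^2. \tag{1}$$
Fix $r_0>0$ such that each metric ball $B(x,10r_0)$ lies in $\{|z|<1/2\}\subset U_x$. Then $X$ is complete, and $\operatorname{vol}B(x,r)\asymp r^{2n}$ for $r\le 10r_0$.

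The parameter $\lambda$ is a positive integer. If $L$ is trivial with metric $e^{-\varphi}$, it may also be any positive real number.

Condition (BG) holds for positive line bundles on compact manifolds, and for $\mathbb C^n$ with $\varphi=|z|^2$. For a bounded symmetric domain with genus $p$ and Bergman kernel $K$, take $\varphi=p^{-1}\log K(z,z)$. Automorphisms act transitively and change $\varphi$ by pluriharmonic functions, so (BG) holds. Here $e^{-\lambda\varphi}\omega^n$ is a constant multiple of the measure $dv_\lambda$ of [BHV], so we recover their spaces and operators.

Put $E_k=(T^{1,0}X)^{\otimes k}$ and $\mathcal L_k=L^2(X,L^\lambda\otimes E_k)$. On each $\mathcal L_k$, let $P$ be the orthogonal projection onto the holomorphic sections, and let $Q=I-P$. Toeplitz operators act on $\mathcal H=P\mathcal L_0$ by $T_fs=P(fs)$.

**Derivatives.** Let $D$ be $\bar\partial$ with its index raised. In holomorphic frames,
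$$Du=\sum_{j,l}\varphi^{\bar lj}\,\partial_{\bar z_l}u\otimes\partial_{z_j},\qquad(\varphi^{\bar lj})=(\partial_j\partial_{\bar l}\varphi)^{-1}.$$
It maps sections of $E_k$ to sections of $E_{k+1}$, with or without the factor $L^\lambda$. We have $|Du|=|\bar\partial u|$, and $D(Fs)=(DF)s$ for holomorphic $s$. Derivatives are taken in the sense of distributions. For $N\ge1$ put
$$|g|_N=\sum_{a=1}^N\|D^ag\|_\infty,\qquad\mathcal S_N=\{g\in L^2_{\rm loc}(X):|g|_N<\infty\}.$$
This involves only antiholomorphic derivatives, and $g$ itself may be unbounded.

**Oscillation.** For $F\in L^2_{\rm loc}(X,E_k)$ and $r\le r_0$, put
$$\delta_F(r)=\sup_{x\in X}\ \min_h\Big(r^{-2n}\int_{B(x,r)}|F-h|^2\Big)^{1/2},$$
where $h$ runs over the holomorphic sections of $E_k$ on $B(x,r)$. Define $\mu_F(r)$ in the same way, allowing only those $h$ that have constant components in the chart at $x$. Thus $\delta_F\le\mu_F$. We write:

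- $F\in\mathrm{bmo}$ if $\mu_F$ is bounded on $(0,r_0]$;
- $F\in\mathrm{vmo}$ if in addition $\mu_F(r)\to0$ as $r\to0$;
- $F\in C^\alpha$ if its components in the chart at $x$ have $\alpha$-Hölder seminorms on $B(x,r_0)$ bounded uniformly in $x$.

Bounded functions lie in bmo. The class vmo contains all uniformly continuous functions, and also locally unbounded ones such as a cutoff of $\log\log(1/|z|)$. The space $\mathrm{VMO}(\mathbb B^n)$ of [BHV] is $\mathrm{vmo}\cap L^\infty$.

**Unbounded symbols.** Let $F\in L^2_{\rm loc}(X,E_k)$ and $s\in\mathcal H$. If $Fs=w+h$ with $w\in\mathcal L_k$ and $h$ holomorphic on $X$, define $H_Fs=Qw$. This does not depend on the decomposition. It is the usual Hankel operator $Q(Fs)$ when $Fs\in\mathcal L_k$.

The operator $H_F$ is closed, because convergence in $\mathcal H$ is locally uniform and $L^2_{\rm loc}$ limits of holomorphic sections are holomorphic. So if the usual Hankel operator is densely defined and bounded, $H_F$ is its bounded extension. We put $\|H_F\|=\infty$ unless $H_F$ is defined on all of $\mathcal H$.

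Whenever $gs$ and $\bar ft$ are square integrable,
$$\langle T_gs,T_{\bar f}t\rangle-\langle gs,\bar ft\rangle=-\langle H_gs,H_{\bar f}t\rangle .$$
So, as in [BHV], $T_fT_g-T_{fg}$ means $-H_{\bar f}^*H_g$. The commutator $[T_f,T_g]$ means $\mathcal R_0(f,g)-\mathcal R_0(g,f)$.

### 1.3. Results

All estimates are for $\hbar\le\hbar_0$. The number $\hbar_0$ and the constants $c,C$, including those implicit in $\asymp$, depend only on the geometry and on $N$ or $k$.

**Theorem A (order zero).** For every $g\in L^2_{\rm loc}(X)$ we have $\|H_g\|\asymp\delta_g(\sqrt\hbar)$. Hence, whenever the quantities $\delta$ are finite,
$$\|T_fT_g-T_{fg}\|\le C\,\delta_{\bar f}(\sqrt\hbar)\,\delta_g(\sqrt\hbar),\qquad\|T_{\bar g}T_g-T_{|g|^2}\|\asymp\delta_g(\sqrt\hbar)^2 .$$
For $g\in\mathrm{bmo}$ the following are equivalent:

1. $g\in\mathrm{vmo}$;
2. $\|T_fT_g-T_{fg}\|\to0$ for all $f\in\mathrm{bmo}$;
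3. $\|T_gT_f-T_{fg}\|\to0$ for all $f\in\mathrm{bmo}$;
4. $\|T_{\bar g}T_g-T_{|g|^2}\|\to0$.

Call a smooth bundle map $E_k\to E_l$ a *coefficient* if it is independent of $\hbar$ and bounded with all its covariant derivatives. Write $(\cdot,\cdot)$ for pointwise Hermitian products.

**Theorem B (all orders).** There are coefficients $S_{jab}$, with $S_{111}=-I$, such that
$$C_j(f,g)=\sum_{a,b=1}^j(S_{jab}D^ag,D^b\bar f).$$
Let $N\ge1$, and put $\varepsilon_N(g)=\delta_{D^Ng}(\sqrt\hbar)+\sqrt\hbar\,|g|_N$. For all $\bar f,g\in\mathcal S_N$,
$$\|\mathcal R_N(f,g)\|\le C\hbar^N\varepsilon_N(\bar f)\,\varepsilon_N(g), \tag{2}$$
$$\|\mathcal R_N(\bar g,g)\|+\hbar^{N+1}|g|_N^2\asymp\hbar^N\varepsilon_N(g)^2. \tag{3}$$

**Corollary C (exact regularity).** Put $\mathcal S_0=\mathrm{bmo}$. Let $N\ge0$, $g\in\mathcal S_N$ and $0<\alpha<1$. Then
$$\begin{aligned}
\|\mathcal R_N(\bar g,g)\|&=o(\hbar^N)&&\iff\quad D^Ng\in\mathrm{vmo},\\
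\|\mathcal R_N(\bar g,g)\|&=O(\hbar^{N+\alpha})&&\iff\quad D^Ng\in C^\alpha,\\
\|\mathcal R_N(\bar g,g)\|&=O(\hbar^{N+1})&&\iff\quad D^{N+1}g\in L^\infty .
\end{aligned}$$
The conditions in the first line are also equivalent to $\|\mathcal R_N(f,g)\|=o(\hbar^N)$ for all $f$ with $\bar f\in\mathcal S_N$. Moreover, for $\bar f,g\in\mathcal S_{N+1}$,
$$\|\mathcal R_N(f,g)\|\le C\hbar^{N+1}|\bar f|_{N+1}|g|_{N+1}. \tag{4}$$

Normalize the Poisson bracket by $i\{f,g\}=C_1(f,g)-C_1(g,f)$, and put
$$\mathcal K(f,g)=[T_f,T_g]-i\hbar T_{\{f,g\}}.$$

**Corollary D (correspondence principle).** Let $f$ and $g$ be Lipschitz, not necessarily bounded.

1. If $Dg,D\bar g\in\mathrm{vmo}$, then $\|\mathcal K(f,g)\|=o(\hbar)$. On compact $X$ this applies to every $g\in C^1$.
2. If $Df,D\bar f\in C^\alpha$ and $Dg,D\bar g\in C^\beta$, with $0<\alpha,\beta<1$, then $\|\mathcal K(f,g)\|=O(\hbar^{1+(\alpha+\beta)/2})$. This rate is attained on $\mathbb C$.
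3. If $f,\bar f,g,\bar g\in\mathcal S_2$, then $(**)$ holds. On compact $X$ this applies to all $f,g\in C^{1,1}$.

**What is new.** Theorem A contains both quantization theorems of [BHV]. It removes their restrictions to rank one and to bounded symbols in the VMO case, proves the converse, and gives the exact rate. On $\mathbb C^n$ it is essentially known [BCH, HV1, HV2].

To my knowledge, Theorem B, Corollary C for $N\ge1$, and Corollary D are new even on the disc, on $\mathbb C^n$ and on compact Kähler manifolds. In particular, they lower the hypothesis $C^3$ of [CP] to $C^{1,1}$, and the $2N+2$ derivatives of $f$ to $N+1$. Section 6 also settles the conjecture that ends the arXiv version of [BHV].

**Sources of the method.** Section 3 adapts Luecking's decomposition [Lu], which was also used in [HV1]. Lemma 3 is an inequality of Marchaud type. It is a quantitative form of the use of Liouville's theorem in [HaV].

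The main step is Section 5, where we iterate Kohn's formula $Q=\bar\partial^*\Box^{-1}\bar\partial$ using the covariant Cauchy–Riemann operator $D$ of [EP]. This is a curved complex analogue of the Gaussian variance expansions of [HK]. Its first step measures the defect in Hörmander's inequality, as in [Be]. No Bergman kernel asymptotics are used.

## 2. Preliminaries

Give $D:\mathcal L_k\to\mathcal L_{k+1}$ its maximal domain, and put $\Delta=D^*D$. We use two standard theorems on complete Kähler manifolds.

**(F1)** The operator $\Delta$ is essentially self-adjoint on smooth compactly supported sections [MM, §3.3]. So if $u$ and the distribution $\Delta u$ both lie in $\mathcal L_k$, then $u\in\operatorname{dom}\Delta$.

**(F2)** If $\eta$ is a $\bar\partial$-closed, square integrable $(0,1)$-form with values in $L^\lambda\otimes E_k$, then $\eta=\bar\partial w$ for some $w$ with $\|w\|^2\le2\hbar\|\eta\|^2$.

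This is the Hörmander–Andreotti–Vesentini theorem [De, Ch. VIII, §§4–6]. It applies because $L^\lambda\otimes E_k\otimes\det T^{1,0}X$ has Nakano curvature at least $(\lambda-C)\omega\ge\frac\lambda2\omega$.

Applying (F2) to $\bar\partial u$ and to $\bar\partial(Fs)$ gives
$$\|Qu\|\le\sqrt{2\hbar}\,\|Du\|\quad(u\in\operatorname{dom}D),\qquad\|H_F\|\le\sqrt{2\hbar}\,\|DF\|_\infty. \tag{5}$$
In particular $\hbar\Delta\ge\frac12$ on the range of $Q$, while $\Delta=0$ on the range of $P$.

We also need the Bochner–Kodaira identity in the following form.

**Lemma 1.** There is a coefficient $\Theta:E_{k+1}\to E_{k+1}$ such that, as differential operators on $L^\lambda\otimes E_k$,
$$D\Delta=(\Delta+\lambda+\Theta)D .$$

*Proof.* Write covariant derivatives in components with respect to a unitary frame of $T^{1,0}X$. Since the metric is Kähler,
$$(Du)_j=\nabla_{\bar j}u,\qquad\Delta=-\sum_i\nabla_i\nabla_{\bar i},\qquad\nabla_{\bar i}\nabla_{\bar j}u=\nabla_{\bar j}\nabla_{\bar i}u .$$
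Therefore
$$(D\Delta u-\Delta Du)_j=\sum_i(\nabla_i\nabla_{\bar j}-\nabla_{\bar j}\nabla_i)\nabla_{\bar i}u .$$
The commutator is the curvature of $L^\lambda\otimes E_{k+1}$ acting on $Du$. The factor $L^\lambda$ contributes $\lambda\delta_{ij}$. The factor $E_{k+1}$ contributes contractions with the curvature tensor of $X$, and these define $\Theta$. ∎

## 3. Hankel operators with tensor symbols

**Proposition 2.** For every $F\in L^2_{\rm loc}(X,E_k)$ we have $\|H_F\|\asymp\delta_F(\sqrt\hbar)$.

*Proof.* Put $r=\sqrt\hbar$. By (1), $\lambda\varphi_y$ is uniformly bounded on $B(y,r)$. The mean value inequality in the chart at $y$ therefore gives
$$|s(y)|^2\le Cr^{-2n}\int_{B(y,r)}|s|^2 \tag{6}$$
for holomorphic sections $s$ of $L^\lambda$ on that ball.

*Upper bound.* Assume $\delta_F(r)<\infty$. Take a maximal $r/2$-separated set $\{x_j\}$, and put $B_j=B(x_j,r)$. By the volume estimate, the balls $B(x_j,2r)$ have bounded overlap. Normalizing the functions $\max\{0,\frac34-d(\cdot,x_j)/r\}$ gives a Lipschitz partition of unity $\{\chi_j\}$ with $\operatorname{supp}\chi_j\subset B_j$ and $|d\chi_j|\le C/r$.

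Choose holomorphic $h_j$ on $B_j$ with $\int_{B_j}|F-h_j|^2\le r^{2n}\delta_F(r)^2$. Put $F'=\sum\chi_jh_j$ and $F''=F-F'$. Then
$$F''=\sum\chi_j(F-h_j),\qquad\bar\partial F'=\sum(h_j-F)\,\bar\partial\chi_j,$$
and hence
$$|F''|^2+r^2|DF'|^2\le C\sum_j1_{B_j}|F-h_j|^2. \tag{7}$$
For $s\in\mathcal H$, (6) and (7) give
$$\|F''s\|^2+r^2\|(DF')s\|^2\le C\delta_F(r)^2\sum_j\int_{B(x_j,2r)}|s|^2\le C\delta_F(r)^2\|s\|^2 .$$
By (F2) we can solve $\bar\partial w=\bar\partial(F's)$ with $\|w\|\le C\delta_F(r)\|s\|$. Then $Fs-(F''s+w)$ is holomorphic, so $\|H_Fs\|\le C\delta_F(r)\|s\|$.

*Lower bound.* We use the standard construction of peak sections. Fix $\chi\in C_c^\infty(\mathbb B^n)$ equal to $1$ on $\{|z|\le1/2\}$. For $x\in X$ let $u=\chi(z)e_x^\lambda$. By (1),
$$\|u\|\le Cr^n,\qquad\|Du\|\le Ce^{-c\lambda},\qquad|u|\ge c\ \text{ on }B(x,r).$$
The section $Qu$ is holomorphic on $B(x,2r)$. So (5) and (6) give $|Qu|\le Cr^{-n}e^{-c\lambda}$ on $B(x,r)$. For small $\hbar$, the section $s_x=Pu$ therefore satisfies
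$$\|s_x\|\le Cr^n,\qquad|s_x|\ge c\ \text{ on }B(x,r). \tag{8}$$
If $\|H_F\|<\infty$, then $h=(Fs_x-H_Fs_x)/s_x$ is a holomorphic section of $E_k$ on $B(x,r)$, and
$$\int_{B(x,r)}|F-h|^2\le C\|H_Fs_x\|^2\le Cr^{2n}\|H_F\|^2 .$$
Take the supremum over $x$. ∎

## 4. From holomorphic approximation to regularity

We have $\delta_F(r')\le2^n\delta_F(r)$ for $r/2\le r'\le r$. So a condition $\delta_F(r)=o(1)$ or $\delta_F(r)=O(r^\alpha)$ holds as $r\to0$ as soon as it holds along $r=\lambda^{-1/2}$, $\lambda\in\mathbb N$.

**Lemma 3.** Let $F\in\mathrm{bmo}$ and $r\le r_0/2$. Then
$$\mu_F(r)\le Cr\,\mu_F(r_0)+C\sum_{j\ge1,\ 2^jr\le r_0}2^{-j}\delta_F(2^jr). \tag{9}$$

*Proof.* Fix $x$ and work with components in the chart at $x$. Put $t_j=2^jr$, and let $J\ge1$ be maximal with $t_J\le r_0$. For $1\le j\le J$, let $h_j$ be the best holomorphic $L^2$ approximation to $F$ on $B(x,t_j)$. Let $h_{J+1}$ be the best constant approximation on $B(x,r_0)$.

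Let $M_j$ be the root mean square of $h_j-h_{j+1}$ on $B(x,t_j)$. Then
$$M_j\le C\big(\delta_F(t_j)+\delta_F(t_{j+1})\big)\quad(j<J),\qquad M_J\le C\mu_F(r_0).$$
Since $r\le t_j/2$, Cauchy's estimates bound the gradient of $h_j-h_{j+1}$ on $B(x,r)$ by $CM_j/t_j$. Now $h_1=h_{J+1}+\sum_{j=1}^J(h_j-h_{j+1})$, so
$$\sup_{B(x,r)}|h_1-h_1(x)|\le C\sum_{j=1}^J2^{-j}M_j .$$
The root mean square of $F-h_1$ on $B(x,r)$ is at most $C\delta_F(2r)$. Since $2^{-J}\le2r/r_0$, (9) follows. ∎

**Lemma 4.** Let $F$ be a function in bmo or a bounded section of $E_k$, and let $0<\alpha<1$. As $r\to0$:

1. $\delta_F(r)\to0$ if and only if $F\in\mathrm{vmo}$;
2. $\delta_F(r)=O(r^\alpha)$ if and only if $F\in C^\alpha$;
3. $\delta_F(r)=O(r)$ if and only if $DF\in L^\infty$.

*Proof.* *Part 1.* We have $\delta_F\le\mu_F$, and $\mu_F$ is bounded. If $\delta_F(r)\to0$, dominated convergence in (9) gives $\mu_F(r)\to0$.

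*Part 2.* Since $\sum2^{-j(1-\alpha)}<\infty$, (9) shows that $\delta_F(r)=O(r^\alpha)$ is equivalent to $\mu_F(r)=O(r^\alpha)$. Campanato's theorem [Ca] says that $L^2$ mean oscillation $O(r^\alpha)$ on Euclidean balls is equivalent to local $\alpha$-Hölder continuity, with comparable constants. We apply it in each chart.

For tensors we must compare different charts. By Cauchy's estimates, the transition maps have uniformly bounded derivatives on the balls concerned. So a change of chart alters the mean oscillation on a ball of radius $r$ by at most a bounded factor and a term $O(r\|F\|_\infty)$.

*Part 3.* If $DF\in L^\infty$, use (5) and Proposition 2.

Conversely, suppose $\delta_F(r)\le Mr$ for small $r$, and write $F=F'+F''$ at scale $r$ as in (7). A ball $B$ of radius $t\in[r,r_0]$ meets at most $C(t/r)^{2n}$ of the balls $B_j$. Thus
$$\int_B\big(|F''|^2+r^2|DF'|^2\big)\le CM^2r^2t^{2n}.$$
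Let $r\to0$ with $B$ fixed. Then $F'\to F$ in $L^2(B)$, and $DF'$ stays bounded in $L^2(B)$. By weak compactness, $DF\in L^2(B)$ and $\int_B|DF|^2\le CM^2t^{2n}$. Lebesgue's differentiation theorem gives $\|DF\|_\infty\le CM$. ∎

**Proof of Theorem A.** The estimates follow from Proposition 2 and $\mathcal R_0(f,g)=-H_{\bar f}^*H_g$.

Both $\delta_g$ and $\delta_{\bar g}$ are at most $\mu_g$, and likewise for $f$. So condition 1 implies conditions 2 and 3. Condition 2 implies condition 4, which gives $\delta_g(r)\to0$ and hence condition 1 by Lemma 4. Finally, condition 3 implies condition 4 for $\bar g$, and vmo is closed under conjugation. ∎

## 5. A Taylor formula for the Bergman projection

### 5.1. A calculus of resolvents

For $m\ge1$ and a coefficient $S:E_k\to E_k$, put
$$G(m,S)=(\hbar\Delta+m+\hbar S)^{-1}\quad\text{on }\mathcal L_k .$$
When $\hbar\|S\|_\infty\le\frac12$, this inverse exists, has norm at most $2$, and has adjoint $G(m,S^*)$.

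Call an $\hbar$-dependent operator $W:\mathcal L_k\to\mathcal L_l$ *admissible* if it is a finite sum of finite products of coefficients, resolvents $G(m,S)$ and the scalar $\hbar$. An admissible operator is uniformly bounded for small $\hbar$, and its adjoint is admissible. For each $N$ we use only finitely many such operators, so one threshold $\hbar_0$ suffices.

For $u\in\mathcal L_k$ write
$$[u]=\|Qu\|+\sqrt\hbar\,\|u\| .$$

**Lemma 5.** Let $W$ be admissible.

(a) $W$ maps $\operatorname{dom}D$ into $\operatorname{dom}D$, and there $DW=W'D+W''$ with $W',W''$ admissible.

(b) There are a coefficient $\sigma$, called a *symbol* of $W$, and admissible operators $W^{ab}$ such that, for $u,v\in\operatorname{dom}D$,
$$\langle(W-\sigma)u,v\rangle=\hbar\sum_{a,b\in\{0,1\}}\langle W^{ab}D^au,D^bv\rangle .$$
For $W=G(m,S)$ one can take $\sigma=m^{-1}I$ and $W^{11}=-m^{-1}G(m+1,\Theta+S\otimes I)$.

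(c) For all square integrable $u$ and $v$,
$$|\langle(W-\sigma)u,v\rangle|\le C_W[u][v].$$

*Proof.* (a) The property is stable under sums and products, so it is enough to check the generators. For a coefficient $S$, Leibniz's rule gives $D(Su)=(S\otimes I)Du+S'u$, where $S'$ is a coefficient.

Now let $G=G(m,S)$ and $\tilde G=G(m+1,\Theta+S\otimes I)$. For $u\in\operatorname{dom}D$ put $w=Gu\in\operatorname{dom}\Delta\subset\operatorname{dom}D$. Apply $D$ to the equation $u=(\hbar\Delta+m+\hbar S)w$. By Lemma 1, in distributions,
$$\big(\hbar\Delta+m+1+\hbar(\Theta+S\otimes I)\big)Dw=Du-\hbar S'w .$$
Both $Dw$ and the right side are square integrable, so $Dw\in\operatorname{dom}\Delta$ by (F1). Hence
$$DGu=\tilde GDu-\hbar\tilde GS'Gu. \tag{10}$$

(b) A coefficient is its own symbol, and the scalar $\hbar$ has symbol $0$. For $G=G(m,S)$, pairing $u=(\hbar\Delta+m+\hbar S)Gu$ with $v$ gives
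$$\langle(G-m^{-1})u,v\rangle=-\frac\hbar m\big(\langle DGu,Dv\rangle+\langle SGu,v\rangle\big).$$
Inserting (10) gives the assertion, with the stated $W^{11}$.

Sums are clear. If $W_1,W_2$ have symbols $\sigma_1,\sigma_2$, write
$$\langle(W_1W_2-\sigma_1\sigma_2)u,v\rangle=\langle(W_1-\sigma_1)W_2u,v\rangle+\langle(W_2-\sigma_2)u,\sigma_1^*v\rangle .$$
By (a), $W_2u$ and $\sigma_1^*v$ lie in $\operatorname{dom}D$. Apply (b) to $W_1$ and $W_2$, and expand $D(W_2u)$ and $D(\sigma_1^*v)$ by (a). Then move the coefficients acting on $v$ and $Dv$ to the left by taking adjoints. The result has the required form.

(c) Put $Z=W-\sigma$. Since $DP=0$, part (b) gives $\|PZP\|\le C_W\hbar$. By (5) and (a),
$$\|QZP\|\le\sqrt{2\hbar}\,\|DZP\|\le C_W\sqrt\hbar .$$
The same argument for $Z^*$ gives $\|PZQ\|\le C_W\sqrt\hbar$. Also $\|QZQ\|\le C_W$. Decompose $u=Pu+Qu$ and $v=Pv+Qv$, and add the four estimates. ∎

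Part (c) requires no derivatives of $u$ or $v$. This is why the last term of the expansion costs no extra regularity.

### 5.2. The expansion

**Proposition 6.** There are admissible operators $W_{jab}:\mathcal L_a\to\mathcal L_b$ with symbols $S_{jab}$, for $j\ge1$ and $1\le a,b\le j$, with the following properties. Put
$$\rho_N(u,v)=-\langle Qu,v\rangle-\sum_{j=1}^N\hbar^j\sum_{a,b=1}^j\langle S_{jab}D^au,D^bv\rangle .$$
If $N\ge1$, $u,v\in\mathcal L_0$, and $D^au,D^av\in\mathcal L_a$ for all $a\le N$, then
$$\rho_N(u,v)=\hbar^N\sum_{a,b=1}^N\langle(W_{Nab}-S_{Nab})D^au,D^bv\rangle. \tag{11}$$
Moreover, for a coefficient $A_N$,
$$W_{NNN}=\frac{(-1)^N}{(N-1)!}\,G(N,A_N),\qquad S_{NNN}=\frac{(-1)^N}{N!}\,I. \tag{12}$$

*Proof.* Let $N=1$. By (5) there is $w\in\operatorname{dom}\Delta$ with $\Delta w=Qu$. Lemma 1 gives
$$(\Delta+\lambda+\Theta)Dw=DQu=Du.$$
By (F1), $Dw=\hbar G(1,\Theta)Du$. Thus
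$$\langle Qu,v\rangle=\langle Dw,Dv\rangle=\hbar\langle G(1,\Theta)Du,Dv\rangle .$$
This is (11), with $W_{111}=-G(1,\Theta)$ and $S_{111}=-I$.

Suppose (11) and (12) hold for $N$, and let $D^{N+1}u$ and $D^{N+1}v$ also be square integrable. Apply Lemma 5(b) to each term of (11) and collect terms. We get
$$\rho_N(u,v)=\hbar^{N+1}\sum_{a,b=1}^{N+1}\langle W_{N+1,a,b}D^au,D^bv\rangle ,$$
with admissible $W_{N+1,a,b}$ independent of $u$ and $v$. Let $S_{N+1,a,b}$ be their symbols. Subtracting the corresponding terms gives (11) for $N+1$.

The term with $a=b=N+1$ arises only from the $W^{11}$ term of $W_{NNN}$. So the last statement of Lemma 5(b) gives (12) for $N+1$, with $A_{N+1}=\Theta+A_N\otimes I$. ∎

### 5.3. Proof of Theorem B

Define $C_j$ by the formula in the theorem, with the $S_{jab}$ of Proposition 6. We check at the end that these are the usual coefficients.

Let $s,t\in\mathcal H$ be unit vectors. By (5), $H_g$ and $H_{\bar f}$ are bounded. Put $u=H_gs$ and $v=H_{\bar f}t$. Since $gs-u$ and $\bar ft-v$ are holomorphic,
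$$D^au=(D^ag)s,\qquad D^av=(D^a\bar f)t\qquad(1\le a\le N).$$
These sections are square integrable, and $Qu=u$. Therefore
$$\langle\mathcal R_N(f,g)s,t\rangle=\rho_N(u,v). \tag{13}$$

Put
$$\xi=\|QD^Nu\|=\|H_{D^Ng}s\|,\qquad\eta=\sqrt\hbar\,|g|_N.$$
For $a<N$, (5) gives $\|QD^au\|\le\sqrt{2\hbar}\,\|D^{a+1}u\|$. Hence
$$[D^au]\le C\eta\quad(1\le a<N),\qquad[D^Nu]\le\xi+\eta. \tag{14}$$

*Upper bound.* By (14) and Proposition 2, $[D^au]\le C\varepsilon_N(g)$ for $1\le a\le N$. Likewise $[D^bv]\le C\varepsilon_N(\bar f)$. Now (13), (11) and Lemma 5(c) give (2). This also gives the upper bound in (3).

*Lower bound.* Take $f=\bar g$ and $t=s$, so that $v=u$. By (14) and Lemma 5(c), each term of the sum in (11) with $(a,b)\ne(N,N)$ has modulus at most $C\eta(\xi+\eta)$.

For the remaining term, the resolvent identity gives $G(N,A_N)=G(N,0)+O(\hbar)$ in norm. By (12),
$$W_{NNN}-S_{NNN}=\frac{(-1)^{N+1}}{N!}\,\frac{\hbar\Delta}{\hbar\Delta+N}+O(\hbar).$$
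The $O(\hbar)$ term contributes at most $C\eta^2$. Since $\hbar\Delta\ge\frac12$ on the range of $Q$, the spectral theorem gives
$$\frac{\hbar\Delta}{\hbar\Delta+N}\ge\frac{Q}{2N+1}.$$
Consequently
$$\hbar^{-N}\|\mathcal R_N(\bar g,g)\|\ge\frac{\xi^2}{N!\,(2N+1)}-C\eta(\xi+\eta)\ge c\,\xi^2-C'\eta^2 .$$
Take the supremum over $s$ and use Proposition 2. This gives
$$\delta_{D^Ng}(\sqrt\hbar)^2\le C\big(\hbar^{-N}\|\mathcal R_N(\bar g,g)\|+\hbar|g|_N^2\big),$$
which completes the proof of (3).

*Identification of the coefficients.* By Proposition 2 and (5), $\varepsilon_N(g)\le C\sqrt\hbar\,|g|_{N+1}$. So (2) implies (4). For $N=0$, (4) follows directly from (5). In particular, our $C_j$ give a full asymptotic expansion of $T_fT_g$ for $f,g\in C_c^\infty(X)$.

Such an expansion determines its bidifferential coefficients. Indeed, let $\psi\in C_c^\infty(X)$ with $\psi(x)\ne0$. By (8), $\|\psi s_x\|\ge c|\psi(x)|\,\|s_x\|$ for small $\hbar$, while $\|H_\psi\|\to0$ by (5). So $\liminf\|T_\psi\|>0$. Applying this to the first nonzero difference of coefficients shows that two expansions must agree. Hence the $C_j$ are the usual Berezin–Toeplitz coefficients. ∎

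## 6. Consequences

**Proof of Corollary C.** Estimate (4) was proved above. By (3), or by Theorem A if $N=0$, the three conditions on $\mathcal R_N(\bar g,g)$ are equivalent to $\delta_{D^Ng}(r)$ being $o(1)$, $O(r^\alpha)$ and $O(r)$ respectively. Now apply Lemma 4.

Suppose $D^Ng\in\mathrm{vmo}$ and $\bar f\in\mathcal S_N$, with $N\ge1$. Then $\varepsilon_N(g)\to0$ and $\varepsilon_N(\bar f)\le C|\bar f|_N$, so (2) gives $\|\mathcal R_N(f,g)\|=o(\hbar^N)$. The converse follows by taking $f=\bar g$. For $N=0$ this equivalence is part of Theorem A. ∎

**Proof of Corollary D.** We have $\mathcal K(f,g)=\mathcal R_1(f,g)-\mathcal R_1(g,f)$. The three upper bounds follow from (2), (4) and Lemma 4.

For the sharpness in part 2, take $X=\mathbb C$, $\varphi=|z|^2$ and $z=x+iy$. The Weierstrass functions
$$f=\sum_{k\ge0}2^{-k(1+\alpha)}e^{i2^kx},\qquad g=\sum_{k\ge0}2^{-k(1+\beta)}e^{i2^ky}$$
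are periodic and of class $C^{1,\alpha}$ and $C^{1,\beta}$ respectively.

On the Fock space, $T_{e^{p\bar z+qz}}=e^{p\hbar\partial_z}e^{qz}$. For real $a,b$ and $\theta=\hbar ab/4$, this gives
$$\mathcal K(e^{iax},e^{iby})=2i(\sin\theta-\theta)\,T_{e^{i(ax+by)}},\qquad\|T_{e^{i(ax+by)}}\|=e^{-\hbar(a^2+b^2)/8}.$$
Translations are unitarily implemented. So the periodic function $w\mapsto\mathcal K(f(\cdot+w),g(\cdot+w))$ has constant norm $\|\mathcal K(f,g)\|$, and this norm bounds each of its Fourier coefficients. Taking the frequency $(2^k,2^k)$ and $\hbar=4^{-k}$, we get
$$\|\mathcal K(f,g)\|\ge2\big(\tfrac14-\sin\tfrac14\big)e^{-1/4}\,\hbar^{1+(\alpha+\beta)/2}.$$
This proves sharpness. ∎

**The conjecture of Bauer, Hagger and Vasilevski.** Let $\mathrm{VMO}_\partial$ be the space of functions whose mean oscillation at a fixed Bergman scale vanishes at the boundary. For $\psi\in L^\infty(\mathbb B^n)$, define $\tilde\psi(z',z'')=\psi(z'')$ on $\mathbb B^{n+1}\subset\mathbb C\times\mathbb C^n$. In [BHV] it is conjectured that
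$$\mathrm{VMO}^\dagger(\mathbb B^n):=\{\psi\in L^\infty(\mathbb B^n):\tilde\psi\in\mathrm{VMO}_\partial(\mathbb B^{n+1})\}$$
equals $\mathrm{VMO}(\mathbb B^n)=\mathrm{vmo}\cap L^\infty$. One inclusion is true and the other is false.

**Corollary E.** $\mathrm{VMO}^\dagger(\mathbb B^n)=\mathrm{VMO}(\mathbb B^n)\cap\mathrm{VMO}_\partial(\mathbb B^n)\subsetneq\mathrm{VMO}(\mathbb B^n)$.

*Proof.* On any standard weighted Bergman space of a ball, a bounded $\psi$ lies in $\mathrm{VMO}_\partial$ if and only if $H_\psi$ and $H_{\bar\psi}$ are both compact [Z]. Expanding in powers of $z'$, as in [BHV, §4], gives a unitary equivalence
$$H_{\tilde\psi}^*H_{\tilde\psi}\cong\bigoplus_{\lambda=n+2}^\infty(H^\lambda_\psi)^*H^\lambda_\psi ,$$
where the left side acts on the unweighted Bergman space of $\mathbb B^{n+1}$. A direct sum is compact exactly when every summand is compact and the norms tend to zero. Apply this to $\psi$ and $\bar\psi$, and use Theorem A along integer $\lambda$. This proves the equality.

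For strictness, take $\psi(z)=(1-z_1)^i$. It is bounded and holomorphic, hence Lipschitz in the Bergman metric, so it lies in $\mathrm{VMO}(\mathbb B^n)$. For small fixed $\epsilon>0$ and all $0<t<1$, the points $(1-t,0)$ and $(1-e^{-\epsilon}t,0)$ are at Bergman distance at most $C\epsilon$. The values of $\psi$ at these points differ by $|1-e^{-i\epsilon}|$, independently of $t$. So the oscillation of $\psi$ does not vanish at the boundary. By [BHV, Lemma 3.11], a uniformly continuous function in $\mathrm{VMO}_\partial$ has vanishing oscillation at the boundary. Hence $\psi\notin\mathrm{VMO}_\partial(\mathbb B^n)$. ∎
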